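# Attractors Synthesis by Parameter Switching in Fractional-Order and Discontinuous Systems: Convergence, Sharp Rate and Time Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

The Parameter Switching algorithm approximates an attractor of a system depending linearly on a parameter by switching that parameter quickly among other values. Danca, Romera, Pastor and Montoya applied it to continuous and discontinuous systems of integer and fractional order, and left its proof open for three of these four classes. We prove convergence in the Hausdorff distance, on the unbounded time interval, for all four classes. The attractor may be chaotic, solutions may slide or fail to be unique, and the Adams–Bashforth–Moulton discretization is included. For stable equilibria and nondegenerate limit cycles the error is $O(h^q)$, where $h$ is the switching step and $q$ the order, and this exponent is sharp. For $q<1$ we also compute the time delay between the synthesized and the average cycle. The technical proofs are contained in four appendices.

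## 1 Introduction

The parameters of a real system may jump between several values, by accident or by design. If the jumps are fast, one expects the system to behave as if the parameter had its average value $p^*$. The Parameter Switching (PS) algorithm uses this to approximate, or *synthesize*, the attractor $A^*$ belonging to $p^*$.

The main result of [1] is that the synthesized attractor and $A^*$ are approximately identical. It is supported there by an averaging argument for continuous systems of integer order [2], and by simulations for the other classes. The proof for those classes and the study of an observed time delay are listed as open problems.

For continuous systems of integer order, further proofs, $O(h)$ estimates and long-time results were given in [3, 4, 5]. Averaging for differential inclusions of integer order is also known on unbounded intervals [6, 7]. For fractional order, the algorithm was studied in [8, 9], and averaging principles are proved in, e.g., [10, 11]. To our knowledge, the fractional convergence results concern continuous systems on bounded time intervals, which do not determine an attractor.

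The obstacle is memory. A fractional system cannot be restarted, and its kernel is not integrable, so an arbitrarily small bias can accumulate. We rewrite the problem with an integrable kernel, for which switching is a perturbation of size $O(h^q)$ uniformly in time. This leads to three results.

- Theorem 1 proves convergence of the attractors in all four classes. It is new for $q<1$; for $q=1$ it is in substance known.
- Theorem 2 gives the rate $O(h^q)$ for equilibria and limit cycles, including cycles that cross the discontinuities.
- Theorem 3 shows that this rate is sharp and gives the time delay. The delay comes from an effective term $\kappa h^qB^2x$, whose coefficient vanishes at $q=1$.

The treatment of attractors follows ideas from [12, 13, 14]. The use of histories as states is related to [15]. Periodic solutions with infinite memory and their Floquet solutions are considered in [16].

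Section 2 presents the setting and the algorithm, Section 3 proves convergence, Section 4 treats the rate and the delay, and Section 5 applies the results to the four classes.

## 2 Attractors synthesis

### 2.1 Preliminary notions and notations

We consider the Initial Value Problem (IVP)

$$D_*^qx=f(x)+p(t)Bx+Cs(x),\qquad x(0)=x_0\in\mathbb R^n,\qquad t\in[0,T].\tag{1}$$

Here $T\le\infty$, $D_*^q$ is the Caputo derivative of order $q\in(0,1]$, $B$ and $C$ are real matrices, and $s(x)=(\operatorname{sgn}x_i)_i$. The system is continuous if $C=0$ and discontinuous otherwise. It is of integer order if $q=1$ and of fractional order otherwise. The *averaged IVP* is (1) with $p\equiv p^*$.

**(H1)** *The function $f$ is locally Lipschitz, and $p$ is measurable with values in a fixed bounded interval.*

Let $\operatorname{Sgn}_\delta(\xi)=\{\operatorname{sgn}\xi\}$ for $|\xi|>\delta$ and $\operatorname{Sgn}_\delta(\xi)=[-1,1]$ otherwise, applied componentwise to vectors. Solutions are understood in Filippov's sense:

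$$x=x_0+\mathcal I^qv,\qquad v=f(x)+pBx+C\sigma,\qquad \sigma\in\operatorname{Sgn}_0(x)\ \text{a.e.},$$

where $\mathcal I^q$ is the Riemann–Liouville integral. Uniqueness is not assumed.

**Notation 1.** We put $g(x)=f(x)+p^*Bx$ and $\Phi(x)=x+g(x)$. The Hausdorff distance is $D_H$, and $\omega(x)$ is the $\omega$-limit set of $x$. Constants $c$ never depend on $h$, $\delta$ or $T$. Convolutions are taken on $\mathbb R$.

Let $K(t)=t^{q-1}E_{q,q}(-t^q)$ for $t>0$ and $K(t)=0$ for $t\le0$, where $E_{q,q}$ is the Mittag-Leffler function. On $(0,\infty)$ this kernel is smooth, positive and decreasing, with $K(t)\le t^{q-1}/\Gamma(q)$. Its Laplace transform is $1/(1+\lambda^q)$, so its integral is $1$ [17]. Monotonicity gives

$$\int_{\mathbb R}|K(s+d)-K(s)|\,ds=2\int_0^dK\le cd^q .\tag{2}$$

Thus $K*$ maps bounded functions to uniformly $q$-Hölder functions. Set $x=x_0$ and $v=0$ for $t<0$. The Laplace transform shows that $x=x_0+\mathcal I^qv$ is equivalent to

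$$x=K*(x+v).\tag{3}$$

A *past solution* is a bounded continuous function on $(-\infty,0]$ satisfying

$$y=K*(\Phi(y)+C\sigma),\qquad \sigma\in\operatorname{Sgn}_0(y).\tag{4}$$

For $q=1$ this is the averaged differential inclusion. For $q<1$ it is the equation satisfied once the initial time has receded to $-\infty$.

Let $\mathcal A$ be a nonempty, uniformly bounded set of past solutions, closed under locally uniform limits and backward shifts. For $\ell\ge0$ put

$$A^*=\{y(0):y\in\mathcal A\},\qquad \rho(t;x)=\min_{y\in\mathcal A}\ \max_{-\ell\le s\le0}|x(t+s)-y(s)| .$$

**Definition 1.** $\mathcal A$ is *attracting* if there are $\ell\ge0$ and $\eta>0$ such that every past solution with $\rho(t;y)\le\eta$ for all $t\le0$ belongs to $\mathcal A$. Then $A^*$ is called an *average attractor*.

This is Conley's characterization of an attractor, written for histories. It holds whenever $\mathcal A$ attracts nearby histories uniformly, since a past solution as above has been attracted for an arbitrarily long time. For $q=1$ it covers every compact invariant set that uniformly attracts a neighborhood.

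The next assumption says that $x_0$ lies in the basin of $\mathcal A$.

**(H2)** *$\mathcal A$ is attracting. The solutions of the averaged IVP are uniformly bounded, and those defined on $[0,\infty)$ satisfy $\rho(t;y)\to0$.*

We fix $R$ such that these solutions and $A^*$ lie in the ball $|x|\le R-1$.

### 2.2 Parameter Switching algorithm

The scheme $S_h=[m_1p_1,\dots,m_Np_N]$ uses $p_1$ for $m_1$ steps of length $h$, then $p_2$ for $m_2$ steps, and so on periodically. Its average is $p^*=\sum m_ip_i/M$, where $M=\sum m_i$. We measure an arbitrary switching rule by its *discrepancy*

$$\Delta=\sup\Big\{\Big|\int_a^b(p-p^*)\,dt\Big|:\ 0\le a\le b\le\min(a+1,T)\Big\}.$$

Every scheme $S_h$ has $\Delta=O(h)$.

**Definition 2.** For $0\le\delta\le1$, a *$\delta$-trajectory* is a continuous function $x=x_0+\mathcal I^qv$ with

$$v=f(x)+pBx+C\sigma+e,\qquad \sigma\in\operatorname{Sgn}_\delta(x),\qquad |e|\le\delta,\qquad \Delta^q\le\delta .$$

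Every solution of (1) is a $\Delta^q$-trajectory. Numerical solutions are covered by the following lemma, proved in Appendix A.

**Lemma 1.** *Let (1) be integrated with a small step $h$ by the Adams–Bashforth–Moulton method [18] or, for $q=1$, by an explicit Runge–Kutta method with nonnegative weights. Any value in $[-1,1]$ may be used for $\operatorname{sgn}0$ at each evaluation. Then the computed points lie within $O(h^q)$ of a function which, up to its first exit from the ball of radius $R$, is a $\delta$-trajectory with $\delta\le c(h+\Delta)^q$.*

Hence $\delta=O(h^q)$ for every scheme $S_h$, whether it is solved exactly or numerically.

## 3 Analytical proof of PS algorithm convergence

We first estimate the effect of switching. Let $\|\varphi\|_q$ be the sum of $\sup|\varphi|$ and the $q$-Hölder constant of $\varphi$.

**Lemma 2.** *Let $|w|\le c_0$ on $\mathbb R$, and let $|\int_a^bw|\le\Delta\le1$ whenever $0\le b-a\le1$. Then*

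$$\sup|K*(w\varphi)|\le c\,\Delta^q\|\varphi\|_q .$$

*Proof.* Let $\|\varphi\|_q=1$ and $\Delta>0$, and let $\varphi_\Delta(t)$ be the mean of $\varphi$ over $[t-\Delta,t]$. Then $|\varphi-\varphi_\Delta|\le\Delta^q$ and $|\dot\varphi_\Delta|\le\Delta^{q-1}$. Integrating $w\varphi_\Delta$ by parts gives

$$\Big|\int_a^{a+d}w\varphi\Big|\le c(\Delta+d\Delta^q)$$

for $d\le1$. By subdivision this holds for all $d$.

The range $0<s<\Delta$ contributes $O(\Delta^q)$ to $\int K(s)(w\varphi)(t-s)\,ds$. On the remaining range, write $K(s)=\int_s^\infty|K'|$ and use Fubini's theorem. Its contribution is at most

$$c\int_\Delta^\infty|K'(s)|(\Delta+s\Delta^q)\,ds\le c\,\Delta K(\Delta)+c\,\Delta^q\le c\,\Delta^q.\qquad\square$$

By (2) and (3), a $\delta$-trajectory is uniformly $q$-Hölder as long as $|x|\le R$. Apply Lemma 2 with $w=(p-p^*)\mathbf 1_{[0,t]}$ and $\varphi=Bx$, continued as a constant after $t$. This gives

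$$x(t)=x_0\int_t^\infty K+\int_0^tK(t-s)\big(\Phi(x)+C\sigma\big)(s)\,ds+r(t),\qquad|r(t)|\le c\delta .\tag{5}$$

The constant does not depend on $t$.

**Lemma 3.** *Let $x^k$ be $\delta_k$-trajectories with $|x^k|\le R$ on $[0,t_k]$, and let $\delta_k\to\delta$. The following hold along a subsequence, locally uniformly.*

*(a) If $\delta=0$, then $x^k$ converges to a solution of the averaged IVP on the limit of the intervals $[0,t_k]$.*

*(b) If $t_k\to\infty$, then $x^k(t_k+\cdot)$ converges on $(-\infty,0]$ to a function $X$ with*

$$X=K*(\Phi(X)+C\sigma)+r,\qquad\sigma\in\operatorname{Sgn}_\delta(X),\qquad|r|\le c\delta.\tag{6}$$

*If $|x^k|\le R$ on $[0,\infty)$, the convergence and (6) hold on $\mathbb R$.*

*Proof.* Apply the Arzelà–Ascoli theorem to the trajectories and weak* compactness in $L^\infty$ to the $\sigma^k$. Since $K\in L^1$, we can pass to the limit in (5). If a component of the limit exceeds $\delta$ in modulus at some time, then the corresponding component of $\sigma^k$ equals its sign near that time for large $k$. Hence the inclusion persists. $\square$

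**Lemma 4.** *Assume (H1) and (H2). If $\delta=0$ in Lemma 3(b), then the limit belongs to $\mathcal A$.*

*Proof.* Passing to a subsequence, $x^k$ converges to a solution $y$ of the averaged IVP on $[0,\infty)$. Choose $s_0$ with $\rho(t;y)<\eta/2$ for $t\ge s_0$.

Suppose that, for infinitely many $k$, the function $\rho(\cdot\,;x^k)$ reaches $\eta$ on $[s_0,t_k]$, and let $s_k$ be the first such time. Then $s_k\to\infty$. A limit $Z$ of $x^k(s_k+\cdot)$ is a past solution with $\rho(t;Z)\le\eta$ for $t\le0$, so $Z\in\mathcal A$. This contradicts $\rho(0;Z)=\eta$.

Therefore $\rho(\cdot\,;x^k)<\eta$ on $[s_0,t_k]$ for large $k$, and Definition 1 applies to the limit of $x^k(t_k+\cdot)$. $\square$

In [1], the synthesized attractor is the plot of the trajectory after a transient is discarded. The main result treats both this plot and the $\omega$-limit set.

**Theorem 1.** *Assume (H1) and (H2), and let $\varepsilon>0$. There are $t_0$ and $\delta_0>0$ such that no $\delta$-trajectory with $\delta\le\delta_0$ reaches $|x|=R$, and the following hold.*

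*(i) $\operatorname{dist}(x(t),A^*)\le\rho(t;x)\le\varepsilon$ for all $t\in[t_0,T]$, also when $T=\infty$.*

*(ii) Suppose that $\omega(y)=A^*$ for every solution $y$ of the averaged IVP on $[0,\infty)$. Then for every transient $t_1\ge t_0$ there are $\delta_1>0$ and $T_1$ such that*

$$D_H\big(x([t_1,T]),A^*\big)\le\varepsilon\qquad\text{whenever }\delta\le\delta_1\text{ and }T_1\le T\le\infty .$$

*(iii) Suppose that every element of $\mathcal A$ has dense range in $A^*$, as for an equilibrium, a cycle or a quasiperiodic torus. If $T=\infty$, then $D_H(\omega(x),A^*)\le\varepsilon$.*

*Proof.* Each assertion is proved by contradiction, along a sequence $x^k$ with $\delta_k\to0$.

Suppose that $x^k$ first reaches $|x|=R$ at time $t_k$. A bounded subsequence of $t_k$ contradicts Lemma 3(a) and the choice of $R$. A subsequence tending to infinity contradicts Lemma 4.

If (i) fails, there are $t_k\to\infty$ with $\rho(t_k;x^k)>\varepsilon$. This again contradicts Lemma 4.

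If (ii) fails, then by (i) there are $T_k\to\infty$ and points $\xi_k\in A^*$ farther than $\varepsilon$ from $x^k([t_1,T_k])$. Along a subsequence, $\xi_k\to\xi$ and $x^k\to y$. Then $y$ stays at distance at least $\varepsilon$ from $\xi$ after $t_1$, although $\xi\in\omega(y)$.

If (iii) fails, there are points $\xi_k\to\xi\in A^*$ farther than $\varepsilon$ from $\omega(x^k)$. Choose $t_k\to\infty$ such that $x^k$ stays within $\varepsilon/2$ of $\omega(x^k)$ after $t_k/2$. Lemma 4 gives an element of $\mathcal A$ that stays at distance at least $\varepsilon/2$ from $\xi$. Its range is not dense. $\square$

**Remark 1.** (i) Part (ii) allows chaotic attractors, and no part restricts sliding or grazing.

(ii) Every $p^*$ between two accessible values $p_1<p_2$ can be reached with $\Delta=O(h)$. At each step, use $p_2$ if $\int_0^t(p-p^*)<0$ and $p_1$ otherwise.

(iii) Let the values at successive steps be independent with mean $p^*$. Apply Hoeffding's inequality to the $O(T/h^2)$ grid intervals of length at most $1$. It follows that $\Delta\to0$ in probability if $h\to0$ and $h\log T\to0$. Thus Theorem 1 also covers random switching up to times $T=e^{o(1/h)}$.

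## 4 Rate of convergence and time delay

In this section $f\in C^1$ and $T=\infty$, and $\mathcal A$ consists of the translates of one solution $y$ of (4) on $\mathbb R$. An index $i$ is *active* if the $i$-th column of $C$ is nonzero. The other components of $\sigma$ play no role and are set to zero.

### 4.1 Nondegenerate cycles

Let $y$ have minimal period $L>0$. A *crossing* is a zero of an active component of $y$. We choose the time origin so that it is not a crossing.

**(H3)** *The cycle $y$ is absolutely continuous and has finitely many crossings in a period. At each crossing $\tau$ only one active component $y_i$ vanishes. It changes sign, and $\alpha=\dot y_i(\tau-)\ne0$. Moreover, $C_{ii}\ge0$ if $q<1$, and $|\alpha|+2C_{ii}>0$ if $q=1$. If there are crossings, then $q>1/2$.*

The conditions on $C_{ii}$ express that the cycle crosses the plane instead of sliding on it.

Put $\sigma_0=s(y)$, $z_0=K*\Phi(y)$ and $J(t)=D\Phi(y(t))$. Then

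$$y=z_0+CK*\sigma_0,\qquad \dot y=K*(J\dot y+C\,d\sigma_0).$$

Let $Y=L^2$ if there are crossings, in which case $K\in L^2$, and let $Y=L^\infty$ otherwise. Young's inequality, iterated in the second case, shows that $\dot y$ is locally in $Y$. Hence $\dot z_0=K*(J\dot y)$ is continuous.

The *variational equation* with forcing $\varrho$ is

$$u=K*\big(Ju+C\mu[u]\big)+\varrho .\tag{7}$$

Here $\mu[u]$ is the measure with the atom $2|\alpha|^{-1}u_i(\tau-)\mathbf e_i$ at each crossing $\tau$. Since $\mu[\dot y]=d\sigma_0$, the function $\dot y$ solves (7) with $\varrho=0$.

Let $I_j=(jL,(j+1)L]$. Let $\mathcal E$ be the space of functions $\varphi+\sum_{\tau\in I_0}K(\cdot-\tau)b_\tau$ on $[0,L]$, with $\varphi$ continuous and norm $\max|\varphi|+\sum|b_\tau|$. We consider solutions whose pieces $u_j=u(jL+\cdot)$ belong to $\mathcal E$. Such a function is *admissible* if there are numbers $\theta_j$ with

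$$\sup_{j\in\mathbb Z}|\theta_{j+1}-\theta_j|<\infty,\qquad\sup_{j\in\mathbb Z}\|u_j-\theta_j\dot y\|_{\mathcal E}<\infty .$$

Admissible functions may grow linearly, so convolutions are summed interval by interval. This is justified by the following property.

**(S)** *Suppose that on each $I_j$ a measure is the sum of a part with total variation at most $c$ and a part with zero integral and total variation at most $c(1+|j|)$. Then its convolution with $K$ converges. The contribution of the intervals $j<-m$ tends to zero as $m\to\infty$, uniformly over such measures and locally uniformly in $t$.*

Indeed, the second part contributes at most $c(1+|j|)$ times the oscillation of $K(t-\cdot)$ on $I_j$. These bounds are summable because $K$ is monotone and integrable. Property (S) applies to (7), since $J\dot y$ and $d\sigma_0$ have zero integral over a period.

**(H4)** *For $\varrho=0$, the only complex solutions of (7) with $u(t+L)=\lambda u(t)$ and $|\lambda|=1$ are the multiples of $\dot y$. There is no solution with $u(t+L)=u(t)+\dot y(t)$.*

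For $q=1$ this is the usual condition that the Floquet multiplier $1$ is simple and is the only one on the unit circle. The next lemma is proved in Appendix B.

**Lemma 5.** *Assume (H3) and (H4), and let $\varrho$ be continuous and $L$-periodic. Then (7) has an admissible solution, unique up to multiples of $\dot y$. It satisfies $u(t+L)=u(t)+\nu[\varrho]L\dot y(t)$, where $\nu[\varrho]$ is a number depending linearly on $\varrho$.*

### 4.2 The rate

A *limit orbit* of a $\delta$-trajectory $x$ is a limit on $\mathbb R$ of translates $x(t_k+\cdot)$, with $t_k\to\infty$, together with the functions $\sigma$ and $r$ in (6). The set $\omega(x)$ is the union of the ranges of the limit orbits. For a limit orbit $X$, put $z=K*\Phi(X)$ and

$$E(t,a)=\max_{[t-2L,t]}|z-z_0(\cdot+a)|+\int_{t-2L}^t|\sigma-\sigma_0(\cdot+a)|,\qquad E(X)=\sup_t\min_aE(t,a).$$

By Lemma 4, every sequence of limit orbits with $\delta\to0$ has a subsequence converging locally uniformly to a translate of $y$. Along it, $z$ converges locally uniformly and $\sigma$ converges in $L^1_{\rm loc}$. Since translates of limit orbits are limit orbits, $E(X)\to0$ uniformly as $\delta\to0$.

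We say that $X$ is *normalized* at a time $t\in[0,L]$ if $E(t,\cdot)$ is smallest at $a=0$. Any chosen point of a limit orbit can be put in this position by a translation. The following lemma is proved in Appendix C.

**Lemma 6.** *Assume (H1)–(H3). Let $X^k$ be normalized limit orbits with $E(X^k)+\delta_k=O(\varepsilon_k)$, where $0<\varepsilon_k\to0$. The following hold along a subsequence.*

*(a) On each compact time interval, every point $X^k(t)$ is within $O(\varepsilon_k)$ of a point $y(t')$ with $t'-t=O(\varepsilon_k)$, and conversely.*

*(b) Suppose also that $\sigma^k\in\operatorname{Sgn}_{o(\varepsilon_k)}(X^k)$, and that $r^k/\varepsilon_k$ converges weak\* to a continuous $L$-periodic function $\varrho$, locally uniformly in the active components. Then $(X^k-y)/\varepsilon_k$ converges weakly in $L^2_{\rm loc}$ to an admissible solution $u$ of (7), and $(z^k-z_0)/\varepsilon_k\to K*(Ju)$ locally uniformly. Near each crossing, $\sigma_i^k$ passes from its old to its new value within $o(\varepsilon_k)$ of the time $\tau-\varepsilon_ku_i(\tau-)/\alpha$.*

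**Theorem 2.** *Assume (H1) and (H2). Let $y$ be either*

- *a cycle satisfying (H3) and (H4), or*
- *an equilibrium with nonzero active components, such that all eigenvalues $\lambda$ of $Dg(y)$ are nonzero and satisfy $|\arg\lambda|>q\pi/2$.*

*Then $D_H(\omega(x),A^*)\le c\delta$ for every $\delta$-trajectory with $\delta$ small. In particular, for every scheme $S_h$, solved exactly or as in Lemma 1, the error is $O(h^q)$.*

*Proof.* Let $y$ be a cycle. We claim that $E(X)\le c\delta$ for all limit orbits.

Otherwise there are limit orbits with $\varepsilon_k=E(X^k)\to0$ and $\delta_k=o(\varepsilon_k)$. Normalize them at times $t_k$ where $\min_aE(t_k,a)\ge\varepsilon_k/2$. Lemma 6(b) applies with $\varrho=0$, and Lemma 5 gives $u=\theta\dot y$. Hence $(z^k-z_0)/\varepsilon_k\to\theta\dot z_0$, and $\sigma^k$ changes its value at the times $\tau-\theta\varepsilon_k+o(\varepsilon_k)$. Therefore $E(t_k,\theta\varepsilon_k)=o(\varepsilon_k)$, a contradiction.

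Now suppose that $D_H(\omega(x^k),A^*)/\delta_k\to\infty$ with $\delta_k\to0$. Take a limit orbit through a point of $\omega(x^k)$ farthest from $A^*$, and normalize it there. Lemma 6(a), with $\varepsilon_k=\delta_k$, bounds both one-sided distances by $O(\delta_k)$. This is a contradiction.

If $y$ is an equilibrium, Theorem 1 shows that $u=X-y$ is uniformly small. Then $\sigma$ is constant and

$$u=K*(Ju+o(|u|))+r .$$

For $\operatorname{Re}\lambda\ge0$ we have

$$\det\big(I-J/(1+\lambda^q)\big)=(1+\lambda^q)^{-n}\det\big(\lambda^qI-Dg(y)\big)\ne0 .$$

By the Paley–Wiener theorem [19, Ch. 2], this condition implies that $KJ$ has a resolvent in $L^1(0,\infty)$. Thus $\sup|u|\le c\sup|r|+o(\sup|u|)$, which gives the bound. $\square$

The last estimate, on $(-\infty,0]$ with $r=0$, also shows that such an equilibrium is automatically attracting.

### 4.3 Sharpness and time delay

From now on, $x$ is an exact solution of (1) for a fixed nonconstant scheme $S_h$. Write $p(t)=p^*+w(t/h)$, where $w$ has period $M$ and mean zero. Let $\hat w_m$ be its Fourier coefficients, and let $\omega_m=2\pi m/M$.

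The periodic fractional integral $W$ of $w$ has Fourier coefficients $(\mathrm i\omega_m)^{-q}\hat w_m$ for $m\ne0$, and mean zero. It is continuous and nonconstant. The mean of $wW$ is

$$\kappa=\cos\frac{q\pi}2\sum_{m\ne0}\frac{|\hat w_m|^2}{|\omega_m|^q}.\tag{8}$$

Thus $\kappa>0$ for $q<1$, while $\kappa=0$ for $q=1$.

A limit orbit now satisfies

$$X=\bar X+r,\qquad \bar X=K*(\Phi(X)+C\sigma),\qquad r=K*(w_hBX),\qquad\sigma\in\operatorname{Sgn}_0(X),$$

where $w_h(t)=w(t/h+s_0)$ for some $s_0$. Put $Q(t)=h^qW(t/h+s_0)$. The next lemma, a fractional form of second-order averaging, is proved in Appendix D.

**Lemma 7.** *Let $q<1$, and assume the hypotheses of Theorem 2. Uniformly in time and over the limit orbits,*

$$r=QBX+\kappa h^qK*(B^2X)+o(h^q).\tag{9}$$

*Moreover, at a fixed distance from the crossings, $\bar X$ varies by $o(h^q)$ over one switching period.*

The first term of (9) is a fast ripple. The second is the effect of adding $\kappa h^qB^2x$ to the averaged vector field.

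As in [1], we measure the delay by cross-correlation. Let $a_j\in\mathbb R/L\mathbb Z$ maximize

$$a\mapsto\int_{I_j}\langle x(t),y(t+a)\rangle\,dt .$$

**Theorem 3.** *Assume the hypotheses of Theorem 2.*

*(i) Suppose that $y$ is an equilibrium with $By\ne0$, or that, near a point $y(t_0)$ with $t_0$ not a crossing, $A^*$ is a $C^1$ arc whose tangent line does not contain $By(t_0)$. Then there are $c_1,c_2>0$ such that, for small $h$,*

$$c_1h^q\le D_H(\omega(x),A^*)\le c_2h^q .$$

*(ii) Let $y$ be a cycle, let $q<1$, and suppose that the rows of $B$ with active indices vanish. With $\nu=\nu[K*(B^2y)]$ and differences taken modulo $L$,*

$$\limsup_{j\to\infty}\big|a_{j+1}-a_j-\kappa\nu Lh^q\big|=o(h^q).$$

*Proof.* (i) The upper bound is Theorem 2. Every limit orbit passes close to $y(t_0)$.

For $q<1$, Lemma 7 and (2) give two points of the orbit there, within one switching period, whose difference is

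$$h^q(\max W-\min W)By(t_0)+o(h^q).$$

For $q=1$, a step on which $w\ne0$ gives the difference $h(\dot y(t_0)+wBy(t_0))+o(h)$.

In both cases the component normal to the arc has exact order $h^q$. A chord of the arc of length $O(h^q)$ has normal component $o(h^q)$. Hence one of the two points lies at distance at least $c_1h^q$ from $A^*$. For an equilibrium, the difference itself gives the bound.

(ii) It suffices to treat two consecutive windows of length $L$ on arbitrary limit orbits $X^k$, with $h_k\to0$. Indeed, maximizers for translates of $x$ accumulate at maximizers for the limit orbit. Normalize $X^k$ near these windows, and pass to a subsequence along which the windows converge.

Put $\varepsilon_k=h_k^q$. The proof of Theorem 2 gives $E(X^k)=O(\varepsilon_k)$. By (9), $r^k/\varepsilon_k$ converges weak* to $\kappa K*(B^2y)$, and its active components vanish identically. By Lemmas 6(b) and 5, $(X^k-y)/\varepsilon_k$ converges weakly to a function $u$ with

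$$u(t+L)=u(t)+\kappa\nu L\dot y(t).\tag{10}$$

Maximizing the correlation is the same as minimizing $\|X^k-y(\cdot+a)\|_{L^2}$ on the window. A minimizer therefore satisfies $a=O(\varepsilon_k)$ and

$$\langle X^k-y(\cdot+a),\dot y(\cdot+a)\rangle_{L^2}=0 .$$

Dividing by $\varepsilon_k$ gives $a/\varepsilon_k\to\langle u,\dot y\rangle_{L^2}/\|\dot y\|_{L^2}^2$. By (10), these limits differ by $\kappa\nu L$ on consecutive windows. $\square$

**Remark 2.** When $\nu\neq0$, the time shift grows linearly, at the rate $\kappa\nu h^q$.

If $B^2=\beta B$, this leading term is removed by replacing every $p_i$ with $p_i-\beta\kappa h^q$. The change is an error $e=O(h^q)$ in Definition 2. It adds $-\beta\kappa h^qK*(BX)$ to (9), as noted at the end of Appendix D. The proof above then gives $\varrho=0$ and a drift $o(h^q)$.

## 5 Applications

We consider the four systems of [1]. For the particular cycles and local chaotic attractors found there by simulation, (H2)–(H4) remain hypotheses.

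All hypotheses can be checked for the scalar problem

$$D_*^qx=1-\gamma-x+(p-p^*)x+\gamma\operatorname{sgn}x,\qquad x_0=1,\qquad\gamma\in\{0,1\}.$$

Its only averaged solution is $y\equiv1$, and $Dg=-1$. By Theorem 3(i), the error has exact order $h^q$. So the exponent is attained in each of the four classes.

### 5.1 Continuous dynamical systems of integer order

For the Lorenz system, put $V=x_1^2+x_2^2+(x_3-p^*-10)^2$. Then

$$\nabla V\cdot g=-20x_1^2-2x_2^2-\tfrac{16}3x_3(x_3-p^*-10)\le b-V$$

for some $b$. Hence (H2) holds for the global attractor and every $x_0$. Theorem 1(i) then recovers the classical conclusion.

### 5.2 Continuous dynamical systems of fractional order

The same conclusion holds for the Lorenz system of every order $q<1$, with no further hypothesis. We use a version of the convexity argument of [20].

Let $K_\lambda(t)=\lambda^{1/q}K(\lambda^{1/q}t)$, a probability kernel with Laplace transform $\lambda/(\lambda+s^q)$. Comparing transforms of the kernels shows that $y=K*(y+v)$ implies $y=K_\lambda*(y+v/\lambda)$. For a past solution, Jensen's inequality gives

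$$\sup V(y)\le(1-\lambda^{-1})\sup V(y)+b\lambda^{-1}+O(\lambda^{-2}).$$

Letting $\lambda\to\infty$ gives $V(y)\le b$. For solutions of the averaged IVP, the same argument gives $V(y)\le\max(b,V(x_0))$. The set of all past solutions is therefore bounded and attracting, and Lemma 3(b) yields (H2) for every $x_0$.

For the fractional Lü system, the matrix listed in [1] has $B^2=0$, so the drift in Theorem 3(ii) is $o(h^q)$. With the first equation in its usual form $D_*^qx_1=p(x_2-x_1)$, we have $B^2=-B$. For the scheme $[1p_1,1p_2]$, formula (8) becomes

$$\kappa=\frac{2(p_2-p_1)^2}{\pi^{2+q}}\cos\frac{q\pi}2\sum_{m=1,3,5,\dots}m^{-2-q}.$$

By Remark 2, raising both values by $\kappa h^q$ removes the leading delay.

### 5.3 Discontinuous dynamical systems of integer order

In the Sprott system, the only active index is $1$, with $C_{11}=0$ and $\dot x_1=x_2$. A cycle satisfies (H3) exactly when $x_2\ne0$ at the zeros of $x_1$. Every such hyperbolic stable cycle is synthesized with error $O(h)$.

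### 5.4 Discontinuous dynamical systems of fractional order

In the fractional Chua system, $q=0.98$ and the only active index is $1$, with $C_{11}=3.86>0$. Theorem 1 applies to each of its attractors satisfying (H2), chaotic or not. Attracting cycles that also satisfy (H3) and (H4) are synthesized with error $O(h^{0.98})$. The first row of $B$ vanishes and $B^2=0$, so for exact solutions the drift is $o(h^{0.98})$.

## Conclusions

The PS algorithm converges at the level of attractors in all four classes of [1], both for exact solutions and for the numerical methods of Lemma 1. For stable equilibria and nondegenerate cycles, the sharp error is of order $h^q$. In fractional order, switching also adds the term $\kappa h^qB^2x$ to the averaged system, and this term determines the leading time delay.

Some problems remain open. We give no rate for chaotic attractors, for sliding cycles, or for cycles with crossings when $q\le1/2$. For a chaotic attractor, Theorem 1(ii) concerns the plot after a fixed transient, and does not assert that $\omega(x)$ itself fills $A^*$. The delay formula is proved only for exact solutions.

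## APPENDIX

### A. Numerical schemes: proof of Lemma 1

Let $t_j=jh$, and let $v_j=f(x_j)+p_jBx_j+C\sigma_j$ be the right-hand side computed and stored at step $j$. Let $v$ and $v^c$ be the piecewise linear and piecewise constant interpolants of these values. Put $X=x_0+\mathcal I^qv$. The method of [18] reads

$$x^P_{j+1}=x_0+\mathcal I^qv^c(t_{j+1}),\qquad x_{j+1}=X(t_{j+1})+\frac{h^q}{\Gamma(q+2)}\big(v^P_{j+1}-v_{j+1}\big),$$

where $v^P_{j+1}$ is the right-hand side at $x^P_{j+1}$. The value $v_{j+1}$ cancels in the second formula, so the method is explicit.

We use two facts, both with constants independent of the time interval.

1. The operator $\mathcal I^q$ maps bounded functions to $q$-Hölder functions, as in (2).
2. If $\varphi$ is bounded and its primitive is $O(h)$, then $\mathcal I^q\varphi=O(h^q)$. To see this, split the integral at $t-h$ and apply the second mean value theorem to the earlier part.

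Suppose that all iterates and predictors up to step $j$ lie in the ball of radius $R+1$. The integrals of $v^c-v$ over successive steps telescope, so its primitive is $O(h)$. The two facts show that $x_j$, $x^P_{j+1}$ and, in turn, $x_{j+1}$ equal $X(t_j)+O(h^q)$. For small $h$, the induction continues as long as $|X|\le R$.

Consequently,

$$v=f(X)+\tilde pBX+C\sigma+O(h^q),$$

where $\tilde p$ and $\sigma$ interpolate $p_j$ and $\sigma_j$ linearly. If $|X_i(t)|>ch^q$, both neighboring iterates have that sign in component $i$. Hence $\sigma\in\operatorname{Sgn}_{ch^q}(X)$. By telescoping again, $\tilde p$ has discrepancy at most $\Delta+O(h)$.

For a Runge–Kutta method, let $X$ be the polygon through the iterates. Its slope is a convex combination of right-hand sides evaluated within $O(h)$ of $X(t)$, which gives the same conclusion. $\square$

### B. Variational equation: proof of Lemma 5

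For $\varphi\in\mathcal E$, let $M_m\varphi\in\mathcal E$ be the piece on $I_m$ of $K*(J\varphi+C\mu[\varphi])$, where the source is restricted to $I_0$. Equation (7) becomes

$$u_j-\sum_{m\ge0}M_mu_{j-m}=\varrho_0,\qquad j\in\mathbb Z .$$

Each $M_m$ is compact. Indeed, $\mu$ has finite rank, and convolution with $K$ maps bounded subsets of $Y(I_0)$ to bounded equicontinuous sets. For $m\ge2$,

$$\|M_m\|\le cK((m-1)L),\qquad\|M_m\dot y\|\le c\big(K((m-1)L)-K((m+1)L)\big).$$

The second bound holds because $J\dot y+C\,d\sigma_0$ has zero integral over $I_0$. Hence $\sum\|M_m\|<\infty$, and the vectors $N_l=\sum_{m>l}M_m\dot y$ satisfy $\sum\|N_l\|<\infty$.

For $|\lambda|=1$, put

$$D(\lambda)=I-\sum_{m\ge0}\lambda^mM_m,\qquad N(\lambda)=\sum_{l\ge0}\lambda^lN_l .$$

Since $\sum M_m\dot y=\dot y$, we have $D(\lambda)\dot y=(1-\lambda)N(\lambda)$. Choose a closed complement $\mathcal E_0$ of the span of $\dot y$. On the complexified space, define

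$$\tilde D(\lambda)(v+d\dot y)=D(\lambda)v+dN(\lambda),\qquad v\in\mathcal E_0 .$$

For $\lambda\ne1$ this equals $D(\lambda)\big(v+d\dot y/(1-\lambda)\big)$. It is injective by (H4), because an element $\varphi$ of $\ker D(\lambda)$ gives the solution $u_j=\lambda^{-j}\varphi$.

If $\tilde D(1)(v+d\dot y)=0$, then $u_j=v+jd\dot y$ solves the homogeneous equation. By (H4), $d=0$, and then $v=0$.

Since $\tilde D(\lambda)-I$ is compact, $\tilde D(\lambda)$ is invertible on the whole unit circle. We now use the Bochner–Phillips theorem [21]: an absolutely convergent Fourier series with values in a unital Banach algebra, invertible at every point, has an inverse of the same kind. It follows that convolution with the coefficients of $\tilde D$ is invertible on bounded two-sided sequences in $\mathcal E$.

Write $u_j=v_j+\theta_j\dot y$ with $v_j\in\mathcal E_0$, and put $d_j=\theta_j-\theta_{j-1}$. Admissibility means that $v_j+d_j\dot y$ is bounded. Moreover,

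$$\theta_j\dot y-\sum_m\theta_{j-m}M_m\dot y=\sum_ld_{j-l}N_l .$$

So (7) says that the convolution above maps $(v_j+d_j\dot y)_j$ to the constant sequence $\varrho_0$. The bounded solution exists and is unique. By shift invariance it is constant, say $v+d\dot y$. Therefore $u_j=v+(\theta_0+jd)\dot y$, and $\nu[\varrho]=d/L$. $\square$

### C. Rescaling near a cycle: proof of Lemma 6

We write $\varepsilon=\varepsilon_k$ and $y_a=y(\cdot+a)$.

*Step 1: phases.* The quantity

$$\max|z_0(\cdot+a)-z_0|+\int_0^L|\sigma_0(\cdot+a)-\sigma_0|$$

vanishes only for $a\in L\mathbb Z$. Near $a=0$ it is comparable to $|a|$, because $(\dot z_0,d\sigma_0)\ne0$. It is therefore comparable to $\operatorname{dist}(a,L\mathbb Z)$.

Let $a_j$ minimize $E((j+1)L,\cdot)$ for $X^k$. Consecutive windows overlap in a full period. With the normalization, we can thus choose representatives satisfying $|a_{j+1}-a_j|\le c\varepsilon$ and $|a_0|\le c\varepsilon$. Also, $X^k\to y$ locally uniformly.

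*Step 2: bounds.* We have

$$X^k-y_{a_j}=\big(z^k-z_0(\cdot+a_j)\big)+CK*\big(\sigma^k-\sigma_0(\cdot+a_j)\big)+r^k .$$

On $I_m$, split the difference of signs by inserting $\sigma_0(\cdot+a_m)$. The first part has $L^1$ norm at most $c\varepsilon$. The second has zero integral and $L^1$ norm at most $c\varepsilon|m-j|$. Apply (S), centered at $I_j$, and use $K\in L^2$ on the nearest intervals. This gives

$$\|X^k-y_{a_j}\|_{Y(I_j)}\le c\varepsilon\qquad\text{for all }j .$$

If there are no crossings, the difference of signs vanishes for large $k$ and the same bound holds.

Similarly, split $\Phi(X^k)-\Phi(y)$ on $I_j$ by inserting $\Phi(y_{a_j})$. Property (S) then applies to $(\Phi(X^k)-\Phi(y))/\varepsilon$, which is locally bounded in $Y$. Hence $\zeta^k=(z^k-z_0)/\varepsilon$ is locally bounded and equicontinuous.

*Step 3: limits.* Along a subsequence, $\zeta^k\to\zeta$ locally uniformly and $a_j/\varepsilon\to\theta_j$. Also $\mu^k=(\sigma^k-\sigma_0)/\varepsilon$ converges weak* on bounded intervals to a measure $\mu$. This measure is carried by the crossings, since $X^k\to y$.

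Under the hypotheses of (b), it follows that $(X^k-y)/\varepsilon$ converges weakly to

$$u=\zeta+CK*\mu+\varrho .$$

The convergence is weak* in $L^\infty_{\rm loc}$ if there are no crossings. Since $\Phi\in C^1$, we obtain $\zeta=K*(Ju)$. All tails are controlled by (S).

On $I_j$, the supremum of $\zeta-\theta_j\dot z_0$ and the total variation of $\mu-\theta_j\,d\sigma_0$ are bounded independently of $j$. By (S) again, $u$ is admissible. It remains to identify $\mu$.

*Step 4: crossings.* Let $\tau$ be a crossing with $\alpha>0$; the other case is symmetric. Take $U=[\tau-b,\tau+b]$, with no other crossing within $2b$ of $\tau$. For large $k$, on $[\tau-2b,\tau+b]$ the functions $\sigma^k$ and $\sigma_0$ differ only in component $i$, and only in a shrinking neighborhood of $\tau$. Put

$$\psi^k=(\sigma_i^k+1)\mathbf 1_U,\qquad\psi=2\cdot\mathbf 1_{[\tau,\tau+b]},\qquad\tilde y=y-C\mathbf e_i\,K*\psi .$$

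Then $\tilde y$ is $C^1$ on $U$, with $\tilde y_i(\tau)=0$ and $\tilde y_i'(\tau)=\alpha$. On $U$,

$$X^k=\tilde y+C\mathbf e_i\,K*\psi^k+\varepsilon\tilde u^k,\qquad \tilde u^k=\zeta^k+CK*\big(\mu^k\mathbf 1_{(-\infty,\tau-2b)}\big)+r^k/\varepsilon .\tag{11}$$

The functions $\tilde u^k$ are uniformly bounded on $U$. Under the hypotheses of (b), $\tilde u^k_i$ converges uniformly to a continuous function whose value at $\tau$ is $u_i(\tau-)$.

Put $\gamma=2\max(0,-C_{ii})$. By (H3), $\gamma<\alpha$, and $\gamma=0$ unless $q=1$. Shrink $b$ so that $\min_U\tilde y_i'>\gamma$.

Let $s_k$ be the left endpoint of the essential support of $\psi^k$. We have $0\le\psi^k\le2$, and $K\le1$ when $q=1$. Therefore

$$X_i^k(t)\ge\tilde y_i(t)+\varepsilon\tilde u_i^k(t)-\gamma(t-s_k)_+,\tag{12}$$

with equality at $t=s_k$.

The inclusion for $\sigma^k$ forces $X_i^k(s_k)\ge-O(\varepsilon)$, so $s_k\ge\tau-O(\varepsilon)$. Then (12) gives $X_i^k(t)>\delta_k$ for $t\ge\tau+c\varepsilon$ in $U$, with $c$ large enough. Thus $\sigma_i^k$ passes from $-1$ to $1$ within $O(\varepsilon)$ of $\tau$.

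Under the hypotheses of (b), put $t^*=\tau-\varepsilon u_i(\tau-)/\alpha$. For $t-\tau=O(\varepsilon)$,

$$\tilde y_i(t)+\varepsilon\tilde u_i^k(t)=\alpha(t-t^*)+o(\varepsilon).$$

The same argument now gives $s_k\ge t^*-o(\varepsilon)$, and $X_i^k(t)\ge(\alpha-\gamma)(t-t^*)-o(\varepsilon)$ for $t\ge t^*$ in this window. Hence the passage occurs within $o(\varepsilon)$ of $t^*$. The atom of $\mu$ at $\tau$ is therefore $2u_i(\tau-)\mathbf e_i/\alpha$. This gives $\mu=\mu[u]$ and proves (b).

*Step 5: proof of (a).* Away from the crossings, $K*\mu^k$ is locally bounded, so $X^k-y=O(\varepsilon)$. Near $\tau$, Step 4 gives

$$(K*\psi)(t-c\varepsilon)\le(K*\psi^k)(t)\le(K*\psi)(t+c\varepsilon).$$

By the intermediate value theorem, for each $t$ there is $t'$, and for each $t'$ there is $t$, such that $|t-t'|\le c\varepsilon$ and $(K*\psi^k)(t)=(K*\psi)(t')$. Since $\tilde y$ is Lipschitz, (11) gives $X^k(t)-y(t')=O(\varepsilon)$. $\square$

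### D. Second-order expansion: proof of Lemma 7

*Step 1: increments of $\bar X$.* Put $F=\Phi(X)+C\sigma$. For $0<d\le Mh$,

$$\bar X(t+d)-\bar X(t)=\int\big(K(s+d)-K(s)\big)\big(F(t-s)-F(t)\big)\,ds .$$

Fix a small $b>0$, and call $t$ *regular* if $\sigma$ is constant on $[t-b,t+b]$. The kernel in this integral has $L^1$ norm $O(h^q)$, of which at most $dK(b)$ lies in $s\ge b$. At regular times the increment is therefore at most

$$c\big(b^qh^q+hK(b)\big).\tag{13}$$

Letting $h\to0$ and then $b\to0$ proves the last assertion of the lemma, since $q<1$.

For small $h$, the orbit $X$ is close to a translate of $y$ on every window. Thus the remaining times lie in intervals of length at most $3b$, with boundedly many per unit time. Their measure with respect to $K(t-s)\,ds$ is $O(b^q)$, and there the increment is $O(h^q)$ by (2).

*Step 2: the ripple.* Comparing Fourier coefficients gives $Q=K*(w_h+Q)$. By Lemma 2, $K*Q=O(h^{2q})$, so $K*w_h=Q+O(h^{2q})$. We claim that

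$$K*(w_hB\bar X)=QB\bar X+o(h^q).\tag{14}$$

It suffices to estimate $\int_0^\infty K(s)w_h(t-s)\chi(s)\,ds$, where $\chi(s)=\bar X(t-s)-\bar X(t)$ satisfies $|\chi(s)|\le c\min(s^q,1)$.

Split the integral into switching periods. The first contributes $O(h^{2q})$. On each later period, $w_h$ has mean zero, so the contribution is at most

$$ch\big(\max K\cdot\operatorname{osc}\chi+\operatorname{osc}K\cdot\max|\chi|\big).$$

By Step 1, the first terms sum to at most a constant times (13), which gives $o(h^q)$. The second terms sum to at most

$$ch\int_{Mh}^\infty|K'(s)|\min(s^q,1)\,ds\le c\big(h^{2q}+h|\log h|\big)=o(h^q).$$

This proves (14).

*Step 3: the slow term.* Since $X=\bar X+r$, (14) gives

$$r=QB\bar X+r_1+o(h^q),\qquad r_1=K*(w_hBr).$$

We know that $r=O(h^q)$, so $\|r_1\|_q=O(h^q)$ by (2). Lemma 2 then gives $K*(w_hBr_1)=O(h^{2q})$. Substituting the expression for $r$ into $r_1$ yields

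$$r_1=K*(w_hQB^2\bar X)+o(h^q)=\kappa h^qK*(B^2\bar X)+o(h^q).$$

The last equality is Lemma 2 applied to the periodic function $wW-\kappa$, which has mean zero. Finally, $\bar X=X+O(h^q)$ gives (9). $\square$

In the setting of Remark 2, $r$ contains the additional term $-\beta\kappa h^qK*(BX)$. Its $\|\cdot\|_q$ norm is $O(h^q)$, so it changes $r_1$ by only $O(h^{2q})$. It is therefore simply added to (9).

## References

[1] M.-F. Danca, M. Romera, G. Pastor, F. Montoya, Finding attractors of continuous-time systems by parameter switching, *Nonlinear Dyn.* 67 (2012) 2317–2342; arXiv:1102.2178.

[2] Y. Mao, W.K.S. Tang, M.-F. Danca, An averaging model for chaotic system with periodic time-varying parameter, *Appl. Math. Comput.* 217 (2010) 355–362.

[3] M.-F. Danca, Convergence of a parameter switching algorithm for a class of nonlinear continuous systems and a generalization of Parrondo's paradox, *Commun. Nonlinear Sci. Numer. Simul.* 18 (2013) 500–510.

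[4] M.-F. Danca, M. Fečkan, Note on a parameter switching method for nonlinear ODEs, *Math. Slovaca* 66 (2016) 439–448.

[5] M.-F. Danca, N. Kuznetsov, G. Chen, Approximating hidden chaotic attractors via parameter switching, arXiv:1810.08106.

[6] S. Klymchuk, A. Plotnikov, N. Skripnik, Overview of V.A. Plotnikov's research on averaging of differential inclusions, *Physica D* 241 (2012) 1932–1947.

[7] R. Gama, G. Smirnov, Stability and optimality of solutions to differential inclusions via averaging method, *Set-Valued Var. Anal.* 22 (2014) 349–374.

[8] M.-F. Danca, K. Diethelm, Fractional-order attractors synthesis via parameter switchings, *Commun. Nonlinear Sci. Numer. Simul.* 15 (2010) 3745–3753.

[9] M.-F. Danca, W.K.S. Tang, Parrondo's paradox for chaos control and anticontrol of fractional-order systems, *Chin. Phys. B* 25 (2016) 010505.

[10] W. Xu, J. Duan, W. Xu, An averaging principle for fractional stochastic differential equations with Lévy noise, arXiv:2004.08430.

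[11] C.-E. Bréhier, I. Faye, Averaging principle for slow-fast fractional stochastic differential equations, arXiv:2510.04129.

[12] C. Conley, *Isolated Invariant Sets and the Morse Index*, AMS, 1978.

[13] P.E. Kloeden, J. Lorenz, Stable attracting sets in dynamical systems and in their one-step discretizations, *SIAM J. Numer. Anal.* 23 (1986) 986–995.

[14] M. Benaïm, J. Hofbauer, S. Sorin, Stochastic approximations and differential inclusions, *SIAM J. Control Optim.* 44 (2005) 328–348.

[15] T.S. Doan, P.E. Kloeden, Semi-dynamical systems generated by autonomous Caputo fractional differential equations, arXiv:1905.09159.

[16] P.-E. Haacker, R.I. Leine, R. Chaudhary, K. Diethelm, A. Schmidt, S. Hashemishahraki, Hill-type stability analysis of periodic solutions of fractional-order differential equations, arXiv:2509.24639.

[17] R. Gorenflo, A.A. Kilbas, F. Mainardi, S.V. Rogosin, *Mittag-Leffler Functions, Related Topics and Applications*, Springer, 2014.

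[18] K. Diethelm, N.J. Ford, A.D. Freed, A predictor-corrector approach for the numerical solution of fractional differential equations, *Nonlinear Dyn.* 29 (2002) 3–22.

[19] G. Gripenberg, S.-O. Londen, O. Staffans, *Volterra Integral and Functional Equations*, Cambridge University Press, 1990.

[20] N. Aguila-Camacho, M.A. Duarte-Mermoud, J.A. Gallegos, Lyapunov functions for fractional order systems, *Commun. Nonlinear Sci. Numer. Simul.* 19 (2014) 2951–2957.

[21] S. Bochner, R.S. Phillips, Absolutely convergent Fourier expansions for non-commutative normed rings, *Ann. of Math.* 43 (1942) 409–418.
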